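\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\E}{\mathbb E}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{$K$-spectral sets and intersections of closed subsets\\ of the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If two closed subsets of the Riemann sphere with connected complements are spectral sets for a Hilbert space operator, then their intersection is a complete $C$-spectral set, with an absolute constant $C$. Nothing is assumed about the boundaries. The constant $2$, which is optimal for disks, does not suffice: necessarily $C\ge 1+\sqrt2$. The theorem extends to $K$-spectral sets with finitely many holes. It fails for infinitely many holes: we construct two complete $K$-spectral sets whose intersection is not $K'$-spectral for any $K'$. This solves the intersection problem for $K$-spectral sets in the negative.
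\end{abstract}

\section{Introduction and statement of the main results.}

For a closed subset $X$ of the Riemann sphere $\Ch$, we write $R(X)$ for the algebra of rational functions without poles on $X$. A matrix $F\in M_m(R(X))$ is given the norm
$$\|F\|_X=\max\{\|F(z)\|: z\in X\}.$$

\subsection{Spectral sets and intersections of disks.}
Let $A$ be a bounded operator on a complex Hilbert space $H$, with $\sigma(A)\subset X$. One calls $X$ a $K$-\emph{spectral} set for $A$ if $\|f(A)\|\le K\|f\|_X$ for all $f\in R(X)$. It is a \emph{complete} $K$-\emph{spectral} set if the same bound holds on $M_m(R(X))$ for every $m$. When $K=1$ the letter $K$ is dropped.

Badea, Beckermann and Crouzeix \cite{bbc} showed that two spectral disks of $\Ch$ always intersect in a complete $(2+2/\sqrt3)$-spectral set. This answered a question of Shields on the annulus. For the annulus the scalar constant was lowered to $1+\sqrt2$ in \cite{cg}, and then to $2$ by Jin \cite{jin} and by Lorist and Schwenninger \cite{ls}; Jin also treated arbitrary pairs of disks. Tsikalas \cite{ts} had shown that $2$ cannot be improved. Finally, Putinar and Tsikalas \cite{pt} obtained the complete bound $2$ for every pair of disks. The same bound holds for compact convex spectral sets, by the complete Crouzeix inequality \cite{oai}. For more than two disks, see \cite{bbc2,ts2}.

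\subsection{The intersection problem.}
These results settle the size of the universal constant for disks. They leave open how much of the theorem depends on the shape of the sets.

\begin{question}\label{q1}
Is there still a universal constant if the two disks are replaced by arbitrary closed sets with connected complements?
\end{question}

\begin{question}\label{q2}
Is the intersection of two $K$-spectral sets always a $K'$-spectral set for some $K'$?
\end{question}

Question~\ref{q2} is recorded as open in the introduction of \cite{bbc2}. Douglas and Paulsen \cite{dopa} gave a positive answer for sets with disjoint boundaries. After work of Stampfli \cite{st}, Lewis \cite{lewis} did so when one set is the closure of an open neighbourhood of $\sigma(A)$. Dritschel, Est\'evez and Yakubovich \cite{dey} treated domains satisfying regularity and transversality conditions, using the bounded separation of singularities of Havin, Nersessian and Ortega-Cerd\`a \cite{hno}. In all these results $K'$ depends on the configuration.

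\subsection{Statement of the main results.}
The answer to Question~\ref{q1} is positive, even for $K$-spectral sets.

\begin{theorem}\label{thm1}
For each $n$ there is a constant $C_n$ with the following property. Let $X_1,\dots,X_n$ be closed subsets of $\Ch$ with connected complements, let $X=X_1\cap\dots\cap X_n$, and let $A$ be a bounded Hilbert space operator.
\begin{itemize}
\item[\rm(a)] If every $X_j$ is a spectral set for $A$, then $X$ is a complete $C_n$-spectral set for $A$.
\item[\rm(b)] If every $X_j$ is a (complete) $K$-spectral set for $A$, then $X$ is a (complete) $C_nK^3$-spectral set for $A$.
\end{itemize}
\end{theorem}

The boundaries may be non-rectifiable, they may touch or cross in any way, and they may meet $\sigma(A)$. The sets $X_j$ and $X$ may have infinitely many components.

\begin{corollary}\label{cor1}
Let $X_1,X_2$ be (complete) $K$-spectral sets for $A$ whose complements have $n_1$ and $n_2$ components, with $n=n_1+n_2<\infty$. Then $X=X_1\cap X_2$ is a (complete) $C_nK^3$-spectral set for $A$. If $K=1$ and $\infty\notin X$, there is an invertible $L$ with $\|L\|\,\|L^{-1}\|\le C_n$ such that $L^{-1}AL$ has a normal $\partial X$-dilation.
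\end{corollary}

The constant found for disks does not carry over to this generality.

\begin{theorem}\label{thm2}
For $n\ge2$, any constant in Theorem~\ref{thm1}(a) satisfies $C_n\ge\cot(\pi/4n)$, already for $2\times2$ matrices, scalar functions and closed Jordan domains with analytic boundaries. In particular $C_2\ge1+\sqrt2$.
\end{theorem}

Our last result shows that the finiteness assumption in Corollary~\ref{cor1} cannot be dropped. The answer to Question~\ref{q2} is negative for every $K>1$.

\begin{theorem}\label{thm3}
For every $K>1$ there are a bounded Hilbert space operator $A$ and compact sets $X_1,X_2\subset\C$ such that $X_1$ is a complete spectral set for $A$, $X_2$ is a complete $K$-spectral set for $A$, and $X_1\cap X_2$ is not a $K'$-spectral set for $A$ for any $K'$. Each $X_j$ is the closed unit disk minus a sequence of Jordan domains which have disjoint closures and accumulate only at $0$.
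\end{theorem}

Two points are left open. We do not determine the best $C_2$; the constant produced by our proof is large, and for disks the bound of \cite{pt} remains the one to use. We also do not decide Question~\ref{q2} for infinitely connected sets which are both spectral with constant exactly $1$; see Remark~\ref{rem1}.

In \S2 we deduce Theorem~\ref{thm1} and Corollary~\ref{cor1} from a decomposition lemma for bounded holomorphic functions. The lemma is proved in \S3. Theorems~\ref{thm2} and~\ref{thm3} are proved in \S4, which does not depend on \S3.

\section{Proof of Theorem \ref{thm1} using a decomposition lemma}

A bounded holomorphic function on $\Omega_1\cap\Omega_2$ need not be a sum of bounded holomorphic functions on $\Omega_1$ and $\Omega_2$; see \cite{hno}. We shall see that it is enough to allow products as well. By a \emph{continuum} we mean a compact connected set with more than one point.

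\begin{lemma}\label{dec}
Let $E_1,\dots,E_n\subset\Ch$ be continua, $\Omega_j=\Ch\setminus E_j$ and $\Omega=\bigcap_j\Omega_j$. Every $F\in M_m(H^\infty(\Omega))$ with $\|F\|_\infty\le1$ can be written on $\Omega$ as
\begin{equation}\label{eqdec}
F=\sum_jF_j+\sum_{i\ne j}\ \sum_{k\ge1}a_{jk}^2\,F_{ijk},
\end{equation}
where $a_{jk}\in H^\infty(\Omega_j)$ and $\sum_k|a_{jk}|\le1$ on $\Omega_j$, and where the functions $F_j\in M_m(H^\infty(\Omega_j))$ and $F_{ijk}\in M_m(H^\infty(\Omega_i))$ are bounded by a constant $c_n$ depending only on $n$.
\end{lemma}

By the mean value inequality, $\sum_k\max_Z|a_{jk}|<\infty$ for each compact $Z\subset\Omega_j$. So the series in (\ref{eqdec}) converges locally uniformly.

We shall often use the following consequence of Runge's theorem: the inequality defining a (complete) $K$-spectral set $X$ extends to all functions holomorphic near $X$.

\begin{proof}[Proof of Theorem \ref{thm1}]
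Sets $X_j$ equal to $\Ch$ may be discarded. Let $F\in M_m(R(X))$ with $\|F\|_X<1$, where $m=1$ in the scalar case of (b). The points where $F$ has a pole or $\|F\|\ge1$ form a compact set disjoint from $X$. Cover it by finitely many closed disks, each lying in one of the sets $\Ch\setminus X_j$, with at least one disk for each $j$. Since $\Ch\setminus X_j$ is open and connected, the disks attached to $j$ can be joined by arcs into a continuum $E_j\subset\Ch\setminus X_j$. Then $X_j\subset\Omega_j$, $\sigma(A)\subset\Omega$, and Lemma~\ref{dec} applies to $F$.

In case (b) we have
\begin{equation}\label{eqK}
\|G(A)\|\le K\|G\|_\infty\qquad\text{for all } G\in M_m(H^\infty(\Omega_j)).
\end{equation}
In case (a) this holds with $K=1$ for every $m$. Indeed, the indicator function of a component $W$ of $\Omega_j$ yields a contractive, hence orthogonal, Riesz projection. So $A$ is a finite orthogonal sum of operators $A_W$ with $\sigma(A_W)\subset W$. Each $W$ is simply connected, and a Riemann map of $W$ sends $A_W$ to a contraction. The Sz.-Nagy dilation theorem now gives (\ref{eqK}).

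By (\ref{eqK}), every finite sum $\sum_k\pm a_{jk}(A)$ has norm at most $K$. Averaging over the signs, we get for $x,y\in H^m$
$$\sum_k\|a_{jk}(A)x\|^2\le K^2\|x\|^2,\qquad \sum_k\|a_{jk}(A)^*y\|^2\le K^2\|y\|^2 .$$
Since $\|F_{ijk}(A)\|\le c_nK$, it follows that
$$\sum_k\big|\langle F_{ijk}(A)\,a_{jk}(A)x,\ a_{jk}(A)^*y\rangle\big|\le c_nK^3\|x\|\,\|y\| .$$
Thus (\ref{eqdec}) gives $\|F(A)\|\le nc_nK+n(n-1)c_nK^3\le n^2c_nK^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply Theorem~\ref{thm1} to the $n$ sets $\Ch\setminus U$, where $U$ is a component of $\Ch\setminus X_1$ or of $\Ch\setminus X_2$. Each contains $X_1$ or $X_2$, so it is (completely) $K$-spectral. The last assertion follows from part (a) and the theorems of Paulsen and Arveson \cite[Theorem 9.1 and Corollary 7.8]{paul}.
\end{proof}

\section{The decomposition lemma for complements of continua}

We cut $F$ into pieces with a partition of unity built from harmonic measure. The $j$-th piece is made holomorphic by solving a $\bar\partial$-equation in $\Omega_j$. Different kernels are used for different $j$, and their differences give the products in (\ref{eqdec}).

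Unless other parameters are named, $C$ and $c$ denote positive constants depending only on $n$. Area measure is written $dS$.

\subsection{A reduction.}
Put $E=\bigcup_jE_j$. Lemma~\ref{dec} is M\"obius invariant and is trivial for $n=1$. We argue by induction on $n$. Call a \emph{ring} any M\"obius image of $\{1\le|z|\le4\}$.

Suppose first that $\Omega$ contains a ring, say $\{1\le|z|\le4\}$ itself, with points of $E$ on both sides. Let $F=F_++F_-$ be the Laurent decomposition in this ring. Cauchy's formula gives $\|F_+(z)\|\le2$ for $|z|\le2$ and $\|F_-(z)\|\le1$ for $|z|\ge2$. By the identity $F=F_++F_-$, the function $F_+$ extends to the complement of the outer continua and $F_-$ to the complement of the inner ones, both with norm at most $3$. The induction hypothesis, applied to these two disjoint groups of continua, gives (\ref{eqdec}).

We may therefore assume from now on that
\begin{equation}\label{H}
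\infty\in E,\quad\text{and no ring contained in $\Omega$ separates $E$.}
\end{equation}

\subsection{Harmonic measure and Carleson families.}
For $\zeta\in\Omega$ let $d(\zeta)$ be the Euclidean distance from $\zeta$ to $E$, and let $B(\zeta)$ be the open disk with centre $\zeta$ and radius $d(\zeta)/2$. By Harnack's inequality, a nonnegative harmonic function $h$ on $\{|z-\zeta|<d(\zeta)\}$ satisfies
\begin{equation}\label{har}
h(\zeta)/3\le h\le3h(\zeta)\quad\text{on }B(\zeta).
\end{equation}
Let $\psi_{j,\zeta}$ map the component of $\Omega_j$ containing $\zeta$ conformally onto the unit disk, with $\psi_{j,\zeta}(\zeta)=0$. Put $\lambda_j(\zeta)=|\psi_{j,\zeta}'(\zeta)|$. The Schwarz lemma gives $\lambda_j\le1/d$.

Let $\omega_j(\zeta)$ be the harmonic measure of $E_j\cap\partial\Omega$ in $\Omega$, seen from $\zeta$. Then $\sum_j\omega_j\ge1$. Every point of $\partial\Omega$ lies in a continuum disjoint from $\Omega$, so it is regular for the Dirichlet problem. Hence $\omega_j$, extended by zero, is continuous on $\Omega_j$.

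\begin{lemma}\label{geo}
For each $\delta>0$ there is $M=M(n,\delta)\ge1$ such that $\omega_j(\zeta)\ge\delta$ implies $\{|\psi_{j,\zeta}|\le e^{-M}\}\subset B(\zeta)$.
\end{lemma}

\begin{proof}
Use the coordinate $w=d(\zeta)/(z-\zeta)$, in which $\zeta$ is at infinity. The set $E$ then contains $0$ and a point of modulus $1$. The continuum $E_j$ has logarithmic capacity $d(\zeta)\lambda_j(\zeta)$, so its diameter is at most $r=4d(\zeta)\lambda_j(\zeta)$. Fix $p\in E_j$. Some point of $E$ is at distance at least $1/2$ from $p$.

Define $\ell$ by $n\ell=\log(1/2r)-(n+1)\log4$, and suppose that $\ell>0$. The set $\{\log|w-p|:w\in E\}$ is a union of $n$ intervals, one for each $E_i$. By (\ref{H}), each of the at most $n+1$ gaps which it leaves in $[\log r,\log\frac12]$ has length at most $\log4$. Hence, for some $t\ge r$, some $E_i$ meets both circles $|w-p|=t$ and $|w-p|=te^\ell$.

Since $E_j\subset\{|w-p|\le t\}$, the number $\omega_j(\zeta)$ is at most the harmonic measure at infinity of the circle $|w-p|=t$ in $\{|w-p|>t\}\setminus E_i$. By Beurling's projection theorem \cite[\S III.9]{gm}, this is at most $\frac4\pi e^{-\ell/2}$. So $\ell$ is bounded above in terms of $\delta$, and in all cases $r\ge c(n,\delta)>0$. By Koebe's one-quarter theorem, $\psi_{j,\zeta}(B(\zeta))$ contains the open disk with centre $0$ and radius $r/32$.
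\end{proof}

Let $G_W$ be the Green function of an open set $W$, taken to be zero for points in different components. A finite or countable family $(\zeta_k)$ in $W$ is a \emph{Carleson family in $W$} with constant $C_0$ if
$$\sum_k\min\big(G_W(z,\zeta_k),1\big)\le C_0\qquad(z\in W).$$
Since $G_\Omega\le G_{\Omega_j}$, a family of points of $\Omega$ which is Carleson in $\Omega_j$ is Carleson in $\Omega$. There is a partial converse.

\begin{lemma}\label{tra}
Let $(\zeta_k)$ be Carleson in $\Omega$ with constant $C_0$, and assume that $\omega_j(\zeta_k)\ge\delta$ for all $k$. Then $(\zeta_k)$ is Carleson in $\Omega_j$ with constant $6M(n,\delta)C_0/\delta$.
\end{lemma}

\begin{proof}
We may assume that the family is finite. Let $g_k=\min(G_{\Omega_j}(\cdot,\zeta_k),M)$, extended by zero on $E_j$. It is continuous on $\Ch$ and harmonic on $\Omega_j\setminus\Delta_k$, where $\Delta_k=\{g_k=M\}$. Lemma~\ref{geo} gives $\Delta_k\subset B(\zeta_k)$, so $G_\Omega(\cdot,\zeta_k)\ge\log2>1/2$ on $\Delta_k$. Let $h_k\ge0$ solve the Dirichlet problem in $\Omega$ with boundary values $g_k$. The maximum principle in $\Omega\setminus\Delta_k$ gives
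$$g_k\le h_k+2M\min\big(G_\Omega(\cdot,\zeta_k),1\big)\quad\text{on }\Omega.$$
The function $\sum_kg_k$ attains its maximum $s$ at a point $z$ of some $\Delta_k$, and $\omega_j(z)\ge\delta/3$ by (\ref{har}). As all $g_k$ vanish on $E_j$, we have $\sum_kh_k(z)\le s(1-\omega_j(z))$. Therefore $s\le s(1-\delta/3)+2MC_0$.
\end{proof}

In the upper half-plane $\Pi$, with $z=x+iy$ and $z'=x'+iy'$, the Green function $G=G_\Pi(z,z')$ satisfies
\begin{equation}\label{green}
\tfrac13\min(G,1)\le\frac{1-e^{-2G}}2=\frac{2yy'}{|z-\overline{z'}|^2}\le\min(G,1).
\end{equation}
The next construction is due to P.~Jones \cite{jones}.

\begin{lemma}\label{jon}
Let $(\zeta_k)$ be a family in $\Omega$ which is Carleson in $\Omega_j$ with constant $C_0$. There are $a_k\in H^\infty(\Omega_j)$ with $\sum_k|a_k|\le1$ on $\Omega_j$ and $|a_k|\ge(e^{-C_0}/4)^3$ on $B(\zeta_k)$.
\end{lemma}

\begin{proof}
We treat each component of $\Omega_j$ separately, and set $a_k=0$ on the components not containing $\zeta_k$. Map the component conformally onto $\Pi$, and let $z_k=x_k+iy_k$ be the image of $\zeta_k$. Put
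$$P_k(z)=\frac{y_k(y+y_k)}{|z-\bar z_k|^2},\qquad U_k=\sum_{l:\ y_l\le y_k}P_l .$$
The $P_l$ are positive and harmonic, and $U_k(z_k)\le C_0$ by (\ref{green}). So $U_k$ is harmonic. With a harmonic conjugate $\widetilde U_k$, set
$$a_k(z)=y_k^2(z-\bar z_k)^{-2}\exp\big(-U_k(z)-i\widetilde U_k(z)\big).$$
Then $|a_k|\le P_ke^{-U_k}$. Numbering any finite subfamily by increasing $y_k$, we obtain
$$\sum_k|a_k|\le\sum_kP_k\,e^{-(P_1+\dots+P_k)}\le\int_0^\infty e^{-t}\,dt=1 .$$
Finally $|a_k(z_k)|\ge e^{-C_0}/4$, and we apply (\ref{har}) to $-\log|a_k|$.
\end{proof}

\subsection{A partition of unity.}
For a closed interval $I\subset\R$ put $Q_I=I\times(0,|I|]$ and $T_I=I\times[|I|/2,|I|]$. Let $z_I$ be the centre of $T_I$, and let $T_I^*$ be the concentric rectangle dilated by $11/10$. Dyadic intervals $I,J$ are \emph{neighbours} if $T_I$ meets $T_J$; otherwise $T_I^*$ and $T_J^*$ are disjoint.

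A family $\mathcal F$ of dyadic intervals \emph{packs} with constant $C_0$ if $\sum_{I\in\mathcal F,\,I\subset I_0}|I|\le C_0|I_0|$ for all dyadic $I_0$. Suppose that a bounded number of points $z_k$ is chosen in each $T_I$, $I\in\mathcal F$. Then $\sum y_k\delta_{z_k}$ is a Carleson measure. By (\ref{green}) and \cite[Lemma VI.3.3]{gar}, $(z_k)$ is a Carleson family in $\Pi$, with a controlled constant.

The following lemma is a variant of the approximation theorem of Varopoulos and Garnett for bounded harmonic functions \cite[\S VIII.6]{gar}. It is proved by the same kind of stopping time argument.

\begin{lemma}\label{app}
Let $v:\Pi\to[0,1]$ be smooth, and put $d\mu=y(|\nabla v|^2+|\Delta v|)\,dS$. Assume that $y|\nabla v|+y^2|\nabla^2v|\le C_0$, and that $\mu(Q_I)\le C_0|I|$ for all intervals $I$. Then there are a smooth real function $\tilde v$ and a family $\mathcal F$ which packs with constant $C$, such that
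$$|\tilde v-v|\le\tfrac14,\qquad y|\nabla\tilde v|\le C,\qquad \nabla\tilde v=0\ \text{ outside }\bigcup_{I\in\mathcal F}T_I .$$
Here $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
In this proof constants depend only on $C_0$. Let $\eta=10^{-4}$. Call a dyadic interval $I$ \emph{bad} if $0$ is one of its endpoints or if $y|\nabla v|>\eta$ somewhere on $T_I^*$, and \emph{good} otherwise. For good $I$ the oscillation of $v$ on $T_I^*$ is at most $3\eta$. If $y|\nabla v|>\eta$ at a point of $T_I^*$, the bound on $\nabla^2v$ shows that a disk of radius $c|I|$ about this point has $\mu$-measure at least $c'|I|$. These disks have bounded overlap, so the bad intervals pack.

Every dyadic interval lies in a bad one. We can therefore define a family $\mathcal S$ by working downwards from the bad intervals. All bad intervals and their two children belong to $\mathcal S$; these are its members of the first kind. Any other $J$ is a member of the second kind if
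$$|v(z_J)-v(z_{J'})|>1/8,$$
where $J'$ is the smallest member of $\mathcal S$ strictly containing $J$. In this case all dyadic $L$ with $J\subset L\subset J'$ are good.

\emph{The family $\mathcal S$ packs.} Fix $I\in\mathcal S$ and finitely many members $J$ of the second kind with $J'=I$. They do not overlap. Let $D$ be the union of the $T_L$ such that $J\subset L\subset I$ for one of these $J$. Up to its boundary, $D$ is $Q_I$ minus the boxes over a finite dyadic partition of $I$. So its perimeter is at most $6|I|$.

Put $w=(v-v(z_I))^2$. On $D$ we have $y|\nabla w|\le2\eta$ and $|\Delta w|\le2(|\nabla v|^2+|\Delta v|)$. Also $w\le9\eta^2$ on the top side of $D$, and $w\ge1/256$ on the bottom side of each $T_J$. Green's formula
$$\int_Dy\,\Delta w\,dS=\int_{\partial D}(y\,\partial_\nu w-w\,\partial_\nu y)\,ds$$
now gives
\begin{equation}\label{stop}
\sum_J|J|\le256\big((9\eta^2+12\eta)|I|+2\mu(D)\big)\le\tfrac12|I|+512\,\mu(D).
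\end{equation}
A given rectangle $T_L$ occurs in $D$ for at most two intervals $I$.

Fix a dyadic $I_0$. Let $s$ be the total length of the members of $\mathcal S$ which lie in $I_0$ and have length at least $2^{-N}$. The maximal ones and those of the first kind contribute at most $C|I_0|$. By (\ref{stop}) the others contribute at most $s/2+1024\,\mu(Q_{I_0})$. Hence $s\le C|I_0|$, independently of $N$.

\emph{The function $\tilde v$.} Let $\hat I$ be the smallest member of $\mathcal S$ containing $I$, so that $|v(z_I)-v(z_{\hat I})|\le1/8$. Put $v_I=v$ for bad $I$, and let $v_I$ be the constant $v(z_{\hat I})$ for good $I$. Take a smooth partition of unity $(p_I)$ on $\Pi$ with $p_I$ supported in $T_I^*$ and $|\nabla p_I|\le C/|I|$. Then $\tilde v=\sum_Ip_Iv_I$ satisfies $|\tilde v-v|\le1/8+3\eta$ and $y|\nabla\tilde v|\le C$.

Let $\mathcal F$ consist of the bad intervals and of the intervals $I$ having a neighbour $J$ with $\hat J\ne\hat I$. It contains all neighbours of bad intervals, so $\nabla\tilde v=0$ on $T_I$ for $I\notin\mathcal F$. If $\hat J\ne\hat I$, one of these two intervals contains exactly one of $I$ and $J$. Consequently, for every $I\in\mathcal F$, the rectangle $T_I$ meets $\partial Q_L$ for some $L\in\mathcal S$ with $|I|\le2|L|$. For any fixed dyadic $L$, the intervals $I$ with these two properties have total length at most $C|L|$. If $I\subset I_0$, then either $L\subset I_0$ or $T_I$ meets $\partial Q_{I_0}$. Since $\mathcal S$ packs, so does $\mathcal F$.
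\end{proof}

\begin{lemma}\label{par}
Let $\delta=1/(2n)$. There are smooth functions $\chi_j:\Omega\to[0,1]$ and a Carleson family $(\zeta_k)$ in $\Omega$, with constant $C$, such that $\sum_j\chi_j=1$ and
$$\chi_j=0\ \text{ where }\omega_j\le\delta,\qquad|\nabla\chi_j|\le C/d,\qquad\nabla\chi_j=0\ \text{ outside }\bigcup_kB(\zeta_k).$$
\end{lemma}

\begin{proof}
Choose a smooth $\theta:[0,1]\to[0,1]$ equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,1]$. Then $v_j=\theta(\omega_j)$ is smooth on $\Omega_j$. We identify a component of $\Omega_j$ conformally with $\Pi$ and check the assumptions of Lemma~\ref{app}.

By Lemma~\ref{geo}, each point where $\omega_j\ge\delta$ is the centre of a hyperbolic disk of radius $c$ on which $\omega_j$ is harmonic. This gives $y|\nabla v_j|+y^2|\nabla^2v_j|\le C$. Next choose a smooth convex $\Theta\ge0$ vanishing on $[0,\delta/2]$, with $\Theta''\ge1$ on $[\delta,1]$. The function $u=\Theta(\omega_j)$ is smooth, subharmonic and bounded by $C$, and $|\nabla v_j|^2+|\Delta v_j|\le C\Delta u$. The Riesz decomposition gives $\int G_\Pi(z,\cdot)\,\Delta u\,dS\le C$ for all $z$. Taking $z=z_I$ and using (\ref{green}), we get $\int_{Q_I}y\,\Delta u\,dS\le C|I|$.

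Applying Lemma~\ref{app} in each component, we obtain a function $\tilde v_j$ on $\Omega_j$. Put $\tau_j=\theta_0(\tilde v_j)$, where $\theta_0:\R\to[0,1]$ is smooth, equals $0$ below $1/3$ and equals $1$ above $2/3$. Then $\tau_j=0$ where $\omega_j\le\delta$ and $\tau_j=1$ where $\omega_j\ge1/n$. On $\Omega$ we have $\sum_j\tau_j\ge1$ and, in the original coordinate, $|\nabla\tau_j|\le C\lambda_j\le C/d$. Define $\chi_j=\tau_j/\sum_i\tau_i$.

The gradient of $\tau_j$ vanishes outside the sets $T_I\cap\{\omega_j>\delta\}$, where $I$ runs over the family $\mathcal F$ of each component. By Lemma~\ref{geo}, each such set is covered by at most $C$ disks $B(\zeta)$ with centres in that set. These centres form a Carleson family in $\Omega_j$, hence in $\Omega$. We take the union of these families over $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dec}]
Take $\chi_j$ and $\zeta_k$ from Lemma~\ref{par}. Write $B_k=B(\zeta_k)$ and $d_k=d(\zeta_k)$, so that $d\ge d_k/2$ on $B_k$. Let $\Lambda_j$ be the set of $k$ for which $\chi_j$ is not identically zero on $B_k$. By (\ref{har}), $\omega_j(\zeta_k)\ge\delta/3$ for $k\in\Lambda_j$. Lemmas~\ref{tra} and~\ref{jon} provide $a_{jk}\in H^\infty(\Omega_j)$, $k\in\Lambda_j$, with
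$$\sum_k|a_{jk}|\le1\ \text{ on }\Omega_j,\qquad|a_{jk}|\ge c\ \text{ on }B_k .$$
For $k\in\Lambda_j$, $\zeta\in B_k$ and $z\in\Omega_j$ put
$$\alpha_{jk}(z,\zeta)=\frac{a_{jk}(z)^2}{a_{jk}(\zeta)^2},\qquad\beta_{jk}(z,\zeta)=\frac{1-\alpha_{jk}(z,\zeta)}{z-\zeta}.$$
Both are holomorphic in $z\in\Omega_j$. We have $|\beta_{jk}|\le C/d_k$ for $|z-\zeta|\ge d_k/4$, and then on all of $\Omega_j$ by the maximum principle.

Extended by zero, $\chi_jF$ is smooth on $\Omega_j$, because it vanishes on the open set $\{\omega_j<\delta\}\supset\Omega_j\setminus\Omega$. Let $\Phi_j=\bar\partial(\chi_jF)=F\,\bar\partial\chi_j$. Then $\sum_j\Phi_j=0$ on $\Omega$, and $\|\Phi_j\|\le C/d_k$ on $B_k$. Split $\bigcup_kB_k$ into disjoint Borel sets $B_k'\subset B_k$, and put
$$u_{jk}(z)=\frac1\pi\int_{B_k'}\Phi_j(\zeta)\,\frac{\alpha_{jk}(z,\zeta)}{z-\zeta}\,dS(\zeta)\qquad(k\in\Lambda_j,\ z\in\Omega_j).$$
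This function is continuous, and $\bar\partial u_{jk}=\Phi_j1_{B_k'}$ in the sense of distributions. Since $\int_{B_k}|z-\zeta|^{-1}dS(\zeta)\le\pi d_k$ for every $z$, we also have $\|u_{jk}(z)\|\le C|a_{jk}(z)|^2$. By Weyl's lemma,
$$F_j=\chi_jF-\sum_{k\in\Lambda_j}u_{jk}$$
is holomorphic on $\Omega_j$, and it is bounded by $C$. With $J_k=\{j:k\in\Lambda_j\}$ we obtain
$$F=\sum_jF_j+\sum_k\sum_{j\in J_k}u_{jk}\quad\text{on }\Omega.$$

Fix $k$ and choose one index $i\in J_k$. On $B_k$ we have $\sum_{j\in J_k}\Phi_j=0$. Together with the identity
$$\frac{\alpha_{jk}-\alpha_{ik}}{z-\zeta}=\alpha_{jk}\beta_{ik}-\alpha_{ik}\beta_{jk},$$
this gives, on $\Omega$,
$$\sum_{j\in J_k}u_{jk}=\sum_{j\in J_k\setminus\{i\}}\big(a_{jk}^2F_{ijk}+a_{ik}^2F_{jik}\big),$$
where
\begin{align*}
F_{ijk}(z)&=\frac1\pi\int_{B_k'}\frac{\Phi_j(\zeta)}{a_{jk}(\zeta)^2}\,\beta_{ik}(z,\zeta)\,dS(\zeta),\\
F_{jik}(z)&=-\frac1\pi\int_{B_k'}\frac{\Phi_j(\zeta)}{a_{ik}(\zeta)^2}\,\beta_{jk}(z,\zeta)\,dS(\zeta).
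\end{align*}
These functions are holomorphic on $\Omega_i$ and $\Omega_j$ respectively. They are bounded by $C$, since the integrands are bounded by $C/d_k^2$. Setting all terms not yet defined equal to zero, we arrive at (\ref{eqdec}).
\end{proof}

\section{The lower bound and the counterexample}

In both proofs the intersection is disconnected and the test function is locally constant. A locally constant function of a $2\times2$ matrix also produces the number $1+\sqrt2$ in an example of Ransford and Schwenninger \cite{rs}, for a different problem.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $t=\tan(\pi/4n)$ and $1\le s<1/t$. The matrix
$$A=\begin{pmatrix}0&s\\-1/s&0\end{pmatrix}$$
has eigenvalues $\pm i$ and norm $s$. Divide $\R\cup\{\infty\}$ into $n$ closed arcs $\Gamma_j$, each of harmonic measure $1/n$ seen from $i$. A real M\"obius map takes $\Gamma_j$ to $[-\infty,0]$ and $\pm i$ to $e^{\pm i\pi/n}$. Composing it with $(\sqrt z-1)/(\sqrt z+1)$, we get a conformal map $\varphi_j$ of $\Ch\setminus\Gamma_j$ onto the unit disk with $\varphi_j(\pm i)=\pm it$.

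Thus $\varphi_j(A)=tA$, and $X_j=\{|\varphi_j|\le ts\}$ is a spectral set for $A$ by von Neumann's inequality. The intersection of the $X_j$ misses $\R\cup\{\infty\}$. So the function $g$ equal to $i$ above the real axis and to $-i$ below it is holomorphic near this intersection. Since $g(A)=A$, we get $C_n\ge s$. Now let $s\to1/t$.
\end{proof}

For Theorem~\ref{thm3} we cut out an island by two half circles, one for each set, and repeat this picture along a tree. The values of a holomorphic function along the tree almost form a martingale. If the function is singular on half circles of one type only, its jumps onto the islands are controlled by the martingale differences, which are square summable. The indicator function of the islands, in contrast, jumps by $1$ in every generation. The use of a triangular operator together with a martingale estimate is in the spirit of Pisier \cite{pis}.

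Let $U_1$ and $U_2$ be the open $\frac1{10}$-neighbourhoods of the upper and lower halves of the circle $|z|=1/2$. Given an integer $N$, let $\xi$ run over the $N$-th roots of unity, and let $\E_\xi$ denote the average over $\xi$. Given a large number $R$, put $\rho=R^{-3}$ and
\begin{align*}
P&=\{z:|z|\le R^2,\ |z-\xi|\ge2\rho\text{ for all }\xi\},\\
P_0&=P\cap\{|z|\ge3/4\},\qquad P_j=P\setminus U_j\quad(j=1,2).
\end{align*}

\begin{lemma}\label{cell}
For each $\varepsilon>0$ there are polynomials $q_1,q_2$ with the following property. For each $\delta>0$ there is $N$ such that, for all sufficiently large $R$,
\begin{align}
&\big|f(R)-\E_\xi f(\xi+\rho R)\big|\le\delta\|f\|_{P_0},&&f\in R(P_0),\label{mean}\\
&\big|f(0)-f(R)-\E_\xi\,q_j(\xi)\big(f(\xi+\rho R)-f(R)\big)\big|\le\varepsilon\|f\|_{P_j},&&f\in R(P_j),\label{jump}
\end{align}
for $j=1,2$.
\end{lemma}

\begin{proof}
The set $\overline{U_j}$ has connected complement and does not contain $0$. By Runge's theorem there is a polynomial $p_j$ with $|1/\zeta-p_j(\zeta)|<\varepsilon$ on $\overline{U_j}$. Put $q_j(z)=-zp_j(z)$.

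Each functional to be estimated has the form $\sum_lb_lf(z_l)$, where $\sum_lb_l=0$ and the $b_l$ do not depend on $R$. By Cauchy's formula it equals $\frac1{2\pi i}\int f(\zeta)h(\zeta)\,d\zeta$, taken over $\partial P_0$ or $\partial P_j$, with $h(\zeta)=\sum_lb_l/(\zeta-z_l)$.

Fix $N$ and let $R\to\infty$. We have $h=O(R^{-3})$ on $|\zeta|=R^2$, and $h=O(1/(\rho R))$ on the circles $|\zeta-\xi|=2\rho$. So these circles contribute $O(1/R)$ times the norm of $f$. On the remaining curve, $|\zeta|=3/4$ or $\partial U_j$, the function $h$ tends uniformly to
$$\E_\xi\frac1{\xi-\zeta}\qquad\text{or to}\qquad\frac1\zeta-\E_\xi\frac{\xi\,p_j(\xi)}{\xi-\zeta},$$
respectively. The averages are Riemann sums of Cauchy integrals over the unit circle. As $N\to\infty$, the two expressions therefore tend uniformly to $0$ and to $1/\zeta-p_j(\zeta)$. Since $\partial U_j$ has length less than $2\pi$, the lemma follows.
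\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\gamma=\sqrt K-1$, and fix $\varepsilon>0$. We choose the parameters in the following order. Take $q_1,q_2$ from Lemma~\ref{cell}, and let $\kappa$ be a bound for both on the unit circle. Take an integer $\ell\ge1$ with $2\kappa\le\varepsilon\sqrt\ell$. Take $N$ and $R$ from Lemma~\ref{cell} for $\delta=1/\ell$, with $R$ so large that the disks $|z-\xi|\le1/R$ are disjoint and lie in $\{3/4<|z|<2\}$.

\emph{The sets.} The map $\varphi_\xi(z)=\xi+\rho z$ sends $\{|z|\le R^2\}$ onto the disk $|z-\xi|\le1/R$. For a word $u=\xi_1\dots\xi_k$ of length $|u|=k\ge0$, put
$$\varphi_u=\varphi_{\xi_1}\circ\dots\circ\varphi_{\xi_k},\qquad z_u=\varphi_u(0),\qquad w_u=\varphi_u(R).$$
Note that $w_{u\xi}=\varphi_u(\xi+\rho R)$. Define
$$Y_j=\{|z|\le R^2\}\setminus\bigcup_{|v|<\ell}\varphi_v(U_j)\quad(j=1,2),\qquad Y_0=\bigcup_{|u|<\ell}\varphi_u(P_0).$$
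Let $D=\{|z|<3/4\}$. For $v\ne u$, the disk $\varphi_v(D)$ misses $\varphi_u(P)$. To see this, cancel the common beginning of the two words. If $u$ is then empty, $\varphi_v(D)$ lies in a disk $|z-\xi|<2\rho$. If $v$ is empty, $\varphi_u(P)$ lies in $\{|z|>3/4\}$. If neither is empty, the two sets lie in different disks $|z-\xi|\le1/R$.

It follows that the disks $\varphi_v(D)$ are pairwise disjoint and miss $Y_0$, and that $\varphi_u(P_j)\subset Y_j$. In particular, $Y_1\cap Y_2$ contains $Y_0$ and the points $z_u$. Let $e$ be the indicator function of $\bigcup_{|v|<\ell}\varphi_v(\{|z|<1/2\})$. It is locally constant near $Y_1\cap Y_2$, because $U_1\cup U_2$ covers the circle $|z|=1/2$. We have $e=0$ on $Y_0$ and $e(z_u)=1$ for $|u|<\ell$.

\emph{The martingale estimate.} By (\ref{mean}) and the Hahn--Banach theorem, for $|u|<\ell$ there is a probability measure $\sigma_u$ on $Y_0$ such that
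\begin{equation}\label{mart}
\big|x(w_u)-\E_\xi x(w_{u\xi})\big|\le\frac1\ell\int|x|\,d\sigma_u\qquad(x\in R(Y_0)).
\end{equation}
Write $\E_k$ for the average over all words $u$ of length $k$. Consider the following measure of mass $3$ on $Y_0$:
$$\mu=\E_\ell\,\delta_{w_u}+\frac1\ell\sum_{k<\ell}\E_k(\delta_{w_u}+\sigma_u).$$
Let $H_0$ be the closure of $R(Y_0)$ in $L^2(\mu)$. Inequality (\ref{mart}) extends to $x\in H_0$. Writing $x_u=x(w_u)$, we deduce that
\begin{align*}
\E_\xi|x_{u\xi}-x_u|^2&=\E_\xi|x_{u\xi}|^2-|x_u|^2+2\Re\big(\overline{x_u}\,(x_u-\E_\xi x_{u\xi})\big)\\
&\le\E_\xi|x_{u\xi}|^2-|x_u|^2+\frac1\ell\Big(|x_u|^2+\int|x|^2d\sigma_u\Big).
\end{align*}
Average over $u$ and sum over $k$. The first two terms telescope, and we obtain
\begin{equation}\label{energy}
Q(x):=\sum_{k<\ell}\E_k\E_\xi|x_{u\xi}-x_u|^2\le\|x\|^2 .
\end{equation}
By summing over coordinates, this also holds for $x\in H_0^m$.

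\emph{The operator.} Let $A_0$ be multiplication by $z$ on $H_0$; the set $Y_0$ is a complete spectral set for $A_0$. Let $H_1$ be the space of families $(h_u)_{|u|<\ell}$ with $\|h\|^2=\sum_{k<\ell}\E_k|h_u|^2$, and let $A_1$ be the diagonal operator on $H_1$ with entries $z_u$. Define $T:H_0\to H_1$ by $(Tx)_u=x_u$. The definition of $\mu$ and the choice $x=1$ show that
$$\sqrt{\ell/3}\le\|T\|\le\sqrt\ell .$$
With $t=\gamma/(2\varepsilon\sqrt\ell)$, set
$$A_\varepsilon=\begin{pmatrix}I&0\\-tT&I\end{pmatrix}\begin{pmatrix}A_0&0\\0&A_1\end{pmatrix}\begin{pmatrix}I&0\\tT&I\end{pmatrix}.$$
Then $\sigma(A_\varepsilon)\subset Y_1\cap Y_2$. For $F$ holomorphic near this set,
$$F(A_\varepsilon)=\begin{pmatrix}F(A_0)&0\\tD_F&F(A_1)\end{pmatrix},\qquad(D_Fx)_u=\big(F(z_u)-F(w_u)\big)x_u .$$
In particular $D_e=T$, and so
\begin{equation}\label{big}
\|e(A_\varepsilon)\|\ge t\|T\|\ge\frac\gamma{2\sqrt3\,\varepsilon}.
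\end{equation}

Now let $j\in\{1,2\}$ and $F\in M_m(R(Y_j))$ with $\|F\|_{Y_j}\le1$. Take $x\in H_0^m$ and put $y=F(A_0)x$. Then $\|y\|\le\|x\|$, and
$$\big(F(w_{u\xi})-F(w_u)\big)x_u=(y_{u\xi}-y_u)-F(w_{u\xi})(x_{u\xi}-x_u).$$
Inequality (\ref{jump}) holds for matrix functions too, as one sees by pairing with unit vectors. Applied to $F\circ\varphi_u$, it gives
$$|(D_Fx)_u|\le\varepsilon|x_u|+\kappa\,\E_\xi\big(|y_{u\xi}-y_u|+|x_{u\xi}-x_u|\big).$$
By (\ref{energy}) and the choice of $\ell$,
$$\|D_Fx\|\le\varepsilon\|Tx\|+\kappa\big(Q(y)^{1/2}+Q(x)^{1/2}\big)\le2\varepsilon\sqrt\ell\,\|x\| .$$
The diagonal blocks of $F(A_\varepsilon)$ are contractions, so $\|F(A_\varepsilon)\|\le1+\gamma$. Thus $Y_1$ and $Y_2$ are complete $(1+\gamma)$-spectral sets for $A_\varepsilon$.

\emph{The direct sum.} For $p=1,2,\dots$ carry out this construction with $\varepsilon=1/p$. Move it by an affine map so that the disk $|z|\le R^2$ becomes the disk $|z-2^{-p}|\le2^{-p-2}$. These disks are disjoint. Denote the resulting operator and indicator function by $A^{(p)}$ and $e_p$. Let $X_j$ be the closed unit disk minus all the copies of $U_j$ so obtained, and let $A=\bigoplus_pA^{(p)}$.

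The set $X_j$ contains each moved copy of $Y_j$, so it is a complete $(1+\gamma)$-spectral set for every $A^{(p)}$. In particular the $A^{(p)}$ are uniformly bounded, and so are their resolvents at each point outside $X_j$. Hence $\sigma(A)\subset X_j$, and $X_j$ is a complete $(1+\gamma)$-spectral set for $A$. Each $e_p$ is holomorphic near $X_1\cap X_2$ and bounded by $1$, whereas $\|e_p(A)\|\to\infty$ by (\ref{big}). So $X_1\cap X_2$ is not a $K'$-spectral set for $A$ for any $K'$.

Finally, by Paulsen's theorem \cite[Theorem 9.1]{paul}, a similarity with condition number at most $1+\gamma$ makes $X_1$ a complete spectral set. After this similarity $X_2$ is a complete $(1+\gamma)^2$-spectral set, with $(1+\gamma)^2=K$, and $X_1\cap X_2$ is still not $K'$-spectral for any $K'$.
\end{proof}

\begin{rem}\label{rem1}
The construction needs $\gamma>0$. We do not know whether two arbitrary spectral sets always intersect in a $K'$-spectral set. A universal constant in this case would be a deep fact: already for $2\times2$ Jordan blocks it amounts to the semiadditivity of analytic capacity, proved by Tolsa \cite{tolsa}. We also do not know whether $1+\sqrt2$ is the best constant in Theorem~\ref{thm1}(a) for $n=2$.
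\end{rem}

\begin{thebibliography}{99}

\bibitem{bbc} C. Badea, B. Beckermann and M. Crouzeix, \emph{$K$-spectral sets and intersections of disks of the Riemann sphere}, arXiv:0712.0522 (2007).

\bibitem{bbc2} C. Badea, B. Beckermann and M. Crouzeix, \emph{Intersections of several disks of the Riemann sphere as $K$-spectral sets}, Commun. Pure Appl. Anal. 8 (2009), 37--54.

\bibitem{cg} M. Crouzeix and A. Greenbaum, \emph{Spectral sets: numerical range and beyond}, SIAM J. Matrix Anal. Appl. 40 (2019), 1087--1101.

\bibitem{dopa} R. G. Douglas and V. I. Paulsen, \emph{Completely bounded maps and hypo-Dirichlet algebras}, Acta Sci. Math. (Szeged) 50 (1986), 143--157.

\bibitem{dey} M. A. Dritschel, D. Est\'evez and D. Yakubovich, \emph{Tests for complete $K$-spectral sets}, J. Funct. Anal. 273 (2017), 984--1019.

\bibitem{gar} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

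\bibitem{gm} J. B. Garnett and D. E. Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

\bibitem{hno} V. P. Havin, A. H. Nersessian and J. Ortega-Cerd\`a, \emph{Uniform estimates in the Poincar\'e--Aronszajn theorem on the separation of singularities of analytic functions}, arXiv:math/0506131 (2005).

\bibitem{jin} S. Jin, \emph{The numerical range is a $2$-spectral set}, Preprints.org 202607.1919 (2026).

\bibitem{jones} P. W. Jones, \emph{$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane}, Acta Math. 150 (1983), 137--152.

\bibitem{lewis} K. A. Lewis, \emph{Intersections of $K$-spectral sets}, J. Operator Theory 24 (1990), 129--135.

\bibitem{ls} E. Lorist and F. Schwenninger, \emph{A solution to Crouzeix's conjecture}, arXiv:2608.03841 (2026).

\bibitem{oai} OpenAI, \emph{The complete Crouzeix theorem: optimal similarity and a common positive boundary representation}, preprint, September 2026.

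\bibitem{paul} V. I. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{pis} G. Pisier, \emph{A polynomially bounded operator on Hilbert space which is not similar to a contraction}, J. Amer. Math. Soc. 10 (1997), 351--369.

\bibitem{pt} M. Putinar and G. Tsikalas, \emph{A general framework for universal bounds on the analytic functional calculus}, arXiv:2611.01503 (2026).

\bibitem{rs} T. Ransford and F. Schwenninger, \emph{Remarks on the Crouzeix--Palencia proof that the numerical range is a $(1+\sqrt2)$-spectral set}, SIAM J. Matrix Anal. Appl. 39 (2018), 342--345.

\bibitem{st} J. G. Stampfli, \emph{Surgery on spectral sets}, J. Operator Theory 16 (1986), 235--243.

\bibitem{tolsa} X. Tolsa, \emph{Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. 190 (2003), 105--149.

\bibitem{ts} G. Tsikalas, \emph{A note on a spectral constant associated with an annulus}, Oper. Matrices 16 (2022), 95--99.

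\bibitem{ts2} G. Tsikalas, \emph{Spectral estimates over multiply connected domains}, arXiv:2607.10107 (2026).

\end{thebibliography}

\end{document}
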